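\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rst}{rst}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ph}{\varphi}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[GGS-groups over trees of arbitrary degree]{The congruence subgroup property for GGS-groups over trees of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer $m\ge 2$, we characterise the level-transitive GGS-groups on the $m$-adic tree that have the congruence subgroup property, and those that are branch. The results extend to multi-GGS-groups. If $m$ is a power of an odd prime $p$, each property holds precisely when the defining vector is not constant modulo $p$. For other degrees there are two further obstructions to the congruence subgroup property. One is a linear condition on the defining vector. The other is confined to two explicit families in even degree, and is detected in a finite group of class at most $4$.
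\end{abstract}

\maketitle

\section{Introduction}

The Grigorchuk--Gupta--Sidki groups, or GGS-groups, are modelled on the second Grigorchuk group and on the Gupta--Sidki $p$-groups. They can be defined on the regular rooted tree $T$ of any degree $m\ge2$, but their finite quotients have mostly been studied when $m$ is a prime. Here we allow $m$ to be arbitrary.

Let $a$ be the rooted automorphism of $T$ given by the cycle $(1\;2\;\dots\;m)$. A vector $\e=(e_1,\dots,e_{m-1})$ over $\Z/m\Z$ determines an automorphism $b=b(\e)$ which fixes the first level and whose sections there are
\[
\psi(b)=(a^{e_1},\dots,a^{e_{m-1}},b).
\]
By a \emph{multi-GGS-group} we mean a group $G=\langle a,b(\e^{(1)}),\dots,b(\e^{(r)})\rangle$ whose $r\ge1$ defining vectors are linearly independent modulo every prime divisor of $m$. For $r=1$ we speak of a \emph{GGS-group}. In that case the hypothesis says exactly that $G$ is transitive on every level.

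The group $G$ has the \emph{congruence subgroup property} if every subgroup of finite index contains a level stabilizer $\st_G(n)$. Equivalently, the \emph{congruence kernel} is trivial. This is the kernel of the map from the profinite completion of $G$ onto the closure of $G$ in $\Aut T$.

Suppose first that $m$ is an odd prime. After work of Grigorchuk \cite{Gri} and Pervova \cite{Per}, it was proved by Fern\'andez-Alcober, Garrido and Uria-Albizuri \cite{FGU} that a GGS-group has the congruence subgroup property if and only if its defining vector is not constant. Garrido and Uria-Albizuri \cite{GU} showed that the property always holds for $r\ge2$. For $m=p^n$, branch structures were studied by Vovkivsky \cite{Vov} and by Di Domenico, Fern\'andez-Alcober and Gavioli \cite{DFG}. The latter authors proved that most GGS-groups are regular branch over $\gamma_3(G)$ and that the constant vector does not give a branch group, and they left several families undecided.

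To state our results, let $p$ be a prime divisor of $m$ and let $q$ be the largest power of $p$ dividing $m$. The \emph{$p$-folding} of $\e$ is the vector in $\F_p^q$ whose $k$th entry is the sum of the $e_x$ with $x\equiv k\pmod q$. We consider two conditions on $G$.
\begin{itemize}
\item[(C1)] Either $r\ge2$, or there is no prime $p\mid m$ modulo which the defining vector is constant.
\item[(C2)] For every prime $p\mid m$, the $p$-foldings of the defining vectors are linearly independent.
\end{itemize}
We call a prime $p$ \emph{exceptional} for $G$ if $r=1$, $m$ is even, $p^2\mid m$, and either
\begin{itemize}
\item $\e\equiv(0,y,0,y,\dots,0,y,0)\pmod p$ for some $y$, or
\item $p=2$ and $e_{m/2}$ is the only odd entry of $\e$.
\end{itemize}
Thus there are no exceptional primes if $m$ is odd, if $m$ is square-free, or if $r\ge2$.

\begin{thmA}
A multi-GGS-group without exceptional primes has the congruence subgroup property if and only if it satisfies \textup{(C1)} and \textup{(C2)}.
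\end{thmA}

If $m=p^n$ then (C2) is automatic. So for odd $p$, the groups on the $p^n$-adic tree without the congruence subgroup property are exactly the GGS-groups whose vector is constant modulo $p$. The case $n=1$ is the theorem of \cite{FGU} and \cite{GU}. Moreover, all torsion GGS-groups on the $p^n$-adic tree have the property, also for $p=2$. Indeed, by \cite{Vov} their vectors satisfy $\sum_{p^i\mid x}e_x\equiv0\pmod{p^{i+1}}$ for $0\le i<n$. The case $i=0$ gives (C1), and the case $i=n-1$ shows that $2$ is not exceptional.

The question of branchness has an answer with no exceptions, which settles the cases left open in \cite{DFG}.

\begin{thmB}
If a multi-GGS-group satisfies \textup{(C1)}, then it is just infinite and regular branch over a term of its lower central series. Otherwise it is not a branch group, and its congruence kernel is infinite.
\end{thmB}

For instance, the vector $(1,0,-1,0,0)$ satisfies (C1) but not (C2). It defines a just infinite branch GGS-group on the $6$-adic tree without the congruence subgroup property. As in Pervova's examples \cite{Per}, the reason is that $G'$ contains no level stabilizer.

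At an exceptional prime $p$ one more condition is needed. Let $F=\langle a\rangle*\langle b\rangle$, and let $F_1$ be the normal closure of $b$ in $F$. The recursion for $b$ defines a homomorphism $\psi\colon F_1\to F\times\dots\times F$. Let $P$ be the largest $p$-quotient of $F/\gamma_5(F)$, a group of order at most $q^8$, and let $\pi\colon F\to P$ be the natural map. For a normal subgroup $N$ of $P$ contained in $P'$, put
\[
\Theta_p(N)=\{\pi(w)\mid w\in F_1\text{ and $\pi$ maps all coordinates of $\psi(w)$ into $N$}\}.
\]
This is again a normal subgroup of $P$ contained in $P'$.

\begin{thmC}
Let $m\ne4$. A multi-GGS-group has the congruence subgroup property if and only if it satisfies \textup{(C1)} and \textup{(C2)}, and $\Theta_p$ has only one fixed point for every exceptional prime $p$.
\end{thmC}

The last condition is a finite computation in the abelian group $P'$: one iterates $\Theta_p$ starting from $1$ and from $P'$, and compares the two limits. We have not turned it into a closed formula in the entries of $\e$. In the remaining degree $m=4$ the answer is explicit, and it shows that the hypothesis in Theorem A cannot be dropped.

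\begin{thmD}
A GGS-group on the $4$-adic tree has the congruence subgroup property if and only if its defining vector is not constant modulo $2$ and is different from $(2,\pm1,2)$.
\end{thmD}

The two halves of Theorem B are proved in Sections \ref{sec:nonconstant} and \ref{sec:constant}. In Section \ref{sec:csp} we reduce the congruence subgroup property to a question about finite $p$-groups and obtain Theorem A. Section \ref{sec:exceptional} deals with Theorems C and D.

\section{Groups with non-constant defining vectors}\label{sec:nonconstant}

We begin with notation and with some facts valid for every multi-GGS-group $G$. We label the first level of $T$ by $X=\Z/m\Z$. Commutators are left-normed, with $[g,h]=g^{-1}g^h$. Put $H=\st_G(1)$, and let $\ph_x\colon H\to G$ be the section at $x\in X$, with kernel $K_x$. We identify $H$ with its image under $\psi=(\ph_x)_{x\in X}$ in the direct power $G^X$, and likewise $\st_G(n)$ with a subgroup of $G^{X^n}$. The rigid stabilizer $\rst_G(n)$ is generated by the elements of $\st_G(n)$ with only one non-trivial coordinate. The group $G$ is \emph{branch} if all $\rst_G(n)$ have finite index. This holds if $G$ is \emph{regular branch} over some $K$, that is, if $K$ has finite index and $K^X\le K$.

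Let $A=\langle a\rangle$, and let $B\cong(\Z/m\Z)^r$ be generated by the $b(\e^{(i)})$. Each $b\in B$ is defined by a vector, whose entries we write $e_x(b)$, and we set $e_0(b)=0$. With $b_i=b^{a^i}$ and $B_i=B^{a^i}$, we have $H=\langle B_i\mid i\in X\rangle$ and
\begin{equation}\label{eq:sections}
\ph_i(b_i)=b,\qquad \ph_x(b_i)=a^{e_{x-i}(b)}\quad(x\ne i).
\end{equation}
Each $\ph_x$ is onto, so $G$ is transitive on every level. For $b,b'\in B$ and $i\ne j$,
\begin{equation}\label{eq:comm}
\ph_i([b_i,b'_j])=[b,a^{e_{i-j}(b')}],\qquad \ph_j([b_i,b'_j])=[a^{e_{j-i}(b)},b'],
\end{equation}
and the other coordinates of $[b_i,b_j']$ are trivial.

Let $F=A*B$. The normal closure $F_1$ of $B$ is the free product of the $B_i$, and (\ref{eq:sections}) also defines homomorphisms $\ph_x\colon F_1\to F$. The following is the usual contraction argument.

\begin{lem}\label{descent}
Let $N\lhd F$, and suppose that $N$ contains every $w\in F_1$ such that $\ph_x(w)\in N$ for all $x$. Then $N$ contains the kernel of $F\to G$.
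\end{lem}

\begin{proof}
If $w$ is in the kernel, then $w\in F_1$ and all $\ph_x(w)$ are in the kernel. We use induction on the length $n$ of $w$ in the free product of the $B_i$. The case $n=0$ is trivial and $n=1$ is impossible. If $n\ge2$, then $\ph_x(w)$ is a product of elements of $A$ and of fewer than $n$ elements of $B$. So it has length less than $n$, and lies in $N$.
\end{proof}

The projection $\beta\colon F\to B$ satisfies $\beta(w)=\prod_x\beta\ph_x(w)$ on $F_1$. Hence the lemma applies to $N=F'$, so that $G/G'\cong A\times B$ and $\beta$ is defined on $G$. The map $(\beta\ph_x)_{x\in X}$ induces isomorphisms from $F_1/F_1'$ and from $H/H'$ onto $B^X$. Also, $H=BG'$ is abelian modulo $\gamma_3(G)$. Therefore
\begin{equation}\label{eq:basic}
H\cap(G')^X=H'\le\gamma_3(G),\qquad G/H'\cong B\wr A.
\end{equation}

For the rest of this section we assume (C1). The next lemma extends \cite[Lemma 2.5]{FGU}.

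\begin{lem}\label{subdirect}
For every $x\in X$ we have $\ph_x(G')=G$, and hence $H=K_xG'$.
\end{lem}

\begin{proof}
We may take $x=0$. All elements $b_ib_j^{-1}$ lie in $G'$. For $i,j\ne0$ their images are the $a^{e_{-i}(b)-e_{-j}(b)}$, which generate $A$ by (C1). Taking $i=0$ we then obtain every $b\in B$.
\end{proof}

We shall argue with chief factors. By Schreier's refinement theorem, given a finite series of normal subgroups of a group, every chief factor is isomorphic, compatibly with conjugation, to one lying between two consecutive terms. We use this freely.

\begin{lem}\label{chief}
Let $V$ be a finite abelian chief factor of $G$.
\begin{enumerate}
\item If $V$ lies within $H$, then some minimal $H$-submodule of $V$ is isomorphic to a chief factor of $G$ on which $H$ acts through $\ph_0$.
\item If $G'$ centralises $V$, then so does $H$.
\end{enumerate}
\end{lem}

\begin{proof}
A minimal $H$-submodule $W$ of $V$ is a chief factor of $H$. Each factor of the series $H\ge K_0\ge K_0\cap K_1\ge\dots\ge1$ is mapped isomorphically by some $\ph_x$ onto a normal subgroup of $G$. This gives (1) with $\ph_x$ in place of $\ph_0$, and conjugating $W$ by a power of $a$ makes $x=0$.

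In (2) we may assume that $V$ lies within $H$. Then $W$ is centralised by $K_0G'=H$. So $C_V(H)$ is a non-trivial $G$-submodule, and equals $V$.
\end{proof}

\begin{lem}\label{soluble}
Let $d<m$ be a divisor of $m$, and let $N$ be the normal closure of $[a^d,B]$ in $G$. Then $G'\le\ph_x(N)$ for all $x$, and $G/N$ is soluble.
\end{lem}

\begin{proof}
The normal subgroup $\ph_x(N)=\ph_0(N)$ contains $\ph_0(b_0b_d^{-1})\in bA$ for all $b\in B$, so it has cyclic quotient. Thus $H'\le K_xN$ for all $x$. Since $[K_0,\dots,K_{m-1}]=1$, it follows that $\gamma_m(H')\le N$.
\end{proof}

Define $R\lhd G$ by $\rst_G(1)=R^X$. The next proof uses Robinson's theorem \cite{Rob} that a finitely generated soluble group is nilpotent if all its finite quotients are nilpotent.

\begin{prop}\label{nilpotent}
The group $G/R$ is nilpotent.
\end{prop}

\begin{proof}
For $j\ne0$, let $N_j$ be the normal closure of $[B_0,B_j]$ in $H$, and put
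\[
A_j=\ph_0(B_j),\qquad M_j=\ph_0(N_j),\qquad L_j=\ph_0(K_j).
\]
The $A_j$ generate $A$, and $M_j$ is the normal closure of $[B,A_j]$ in $G$. Hence $G'=\prod_jM_j$. The elements of $N_j$ are trivial outside the coordinates $0$ and $j$, so $[M_j,L_j]\le R$.

Define $d_j\mid m$ by $\langle a^{d_j}\rangle=\langle A_k\mid k\ne0,j\rangle$. For $k\ne0,j$ we have $[B_k,B_0]\le K_j$, and $[B_k,B_l]\le K_0$ for all $l\ne0$. So the group $\langle B_k\mid k\ne0,j\rangle$ is central in $H/K_0K_j$, which $\ph_0$ identifies with $G/L_j$. This group has image $\langle a^{d_j}\rangle$ under $\ph_0$. Its image under $\ph_j$ is $\langle a^{d_{-j}}\rangle$, which contains $\ph_j(b_0^{d_{-j}})$ for all $b\in B$. Hence
\begin{equation}\label{eq:central}
a^{d_j}\text{ and all }b^{d_{-j}}\text{ with }b\in B\text{ are central modulo }L_j.
\end{equation}

Suppose first that $d_j=m$ for some $j$. Then $r=1$ and $e_{-j}$ is the only non-zero entry of $\e$. Replacing $b$ by a power, we may assume that $e_{-j}=1$. If $j\ne-j$, then (\ref{eq:comm}) gives $G'\le R$. If $j=-j$, then $m\ge4$ by (C1), and $[b,b^a]=1$ by (\ref{eq:comm}). So $[b_0,b_0^{b_j}]$ is trivial except for the coordinate $[a,a^b]$ at $j$. Thus both $a$ and $b$ commute with $[a,b]$ modulo $R$, and $\gamma_3(G)\le R$.

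Now suppose that $d_j<m$ for all $j$. Each $G/L_j$ is soluble by (\ref{eq:central}) and Lemma \ref{soluble}. As $L_j$ centralises $M_jR/R$, this group is soluble, and hence so is $G/R$. By Robinson's theorem, it suffices to show that every finite chief factor $V$ of $G/R$ is central.

We first show that $H$ centralises $V$. We may assume that $V$ is a factor of some $M_j/(M_j\cap R)$, so that $L_j$ centralises $V$. Put $d=d_j$ and $d'=d_{-j}$. By (\ref{eq:central}), for all $b\in B$ and $k\in X$, the element $b_k$ acts on $V$ as $b_{k+d}$, and $b_k^{d'}$ acts as $b_0^{d'}$. Let $W\le V$ and the chief factor $V_1\cong W$ be given by Lemma \ref{chief}(1). The subgroup $N$ of Lemma \ref{soluble} centralises $W$, so $G'$ centralises $V_1$. By Lemma \ref{chief}(2), so does $B$. Thus $B_0$ centralises $W$, and then so do all $b_k^{d'}$. Applying $\ph_0$, we see that $a^{d'}$ centralises $V_1$. By the definition of $d'$, it follows that $B_k$ centralises $W$ for all $k\ne-j$. The same is true of $B_{-j}$, which acts as $B_{d-j}$. Hence $C_V(H)\ne1$, and $H$ centralises $V$.

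It remains to see that each $A_j$ centralises $V$. Since $A_j$ is central modulo $M_j$, we may assume that $V$ is a factor of $M_jR/R$. An element of $N_j$ has its coordinate at $0$ in $R$ if and only if its coordinate at $j$ is in $R$. So both $\ph_0$ and $\ph_j$ embed $N_j/(N_j\cap R^X)$ as a normal subgroup of $G/R$. Consequently $V$, with $H$ acting through $\ph_0$, is isomorphic to a chief factor $V'$ of $G/R$, with $H$ acting through $\ph_j$. By the previous paragraph $\ph_j(B_j)=B$ centralises $V'$. Therefore $\ph_0(B_j)=A_j$ centralises $V$.
\end{proof}

This yields the first half of Theorem B.

\begin{thm}\label{branch}
There exists $\ell_0\ge5$ such that $G$ is regular branch over $\gamma_\ell(G)$ for all $\ell\ge\ell_0$. Every non-trivial normal subgroup of $G$ contains $\gamma_\ell(G)^{X^n}$ for some $\ell\ge\ell_0$ and some $n$. In particular, $G$ is just infinite.
\end{thm}

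\begin{proof}
All $\gamma_\ell(G)$ have finite index, because $G/G'$ is finite. Choose $k$ with $\gamma_k(G)\le R$. Commuting $\gamma_k(G)^X$ with $G'$ a total of $i$ times gives $\gamma_{k+i}(G)^X\le\gamma_{2i+1}(G)$, by Lemma \ref{subdirect}. So we can take $\ell_0=\max(2k,5)$.

In a level-transitive group, every normal subgroup $N\ne1$ contains the derived subgroup of some rigid level stabilizer \cite[proof of Theorem 4]{Gri}. All groups $G/\gamma_{\ell_0}(G)^{X^i}$ are soluble, so $N$ contains a term $G^{(n)}$ of the derived series. By Lemma \ref{subdirect}, $\ph_x(G^{(i+1)})=G^{(i)}$ for all $i$. Hence $G^{(n)}$ is a subdirect product in $G^{X^n}$, and
\[
N\ge[\gamma_{\ell_0}(G)^{X^n},G^{(n)}]=\gamma_{\ell_0+1}(G)^{X^n}.\qedhere
\]
\end{proof}

\section{GGS-groups whose defining vector is constant modulo a prime}\label{sec:constant}

The second half of Theorem B rests on an infinite virtually abelian quotient. For the constant vector on the $p$-adic tree, such a quotient was described in \cite[Section 3]{FGU}, building on \cite{FZ}. We obtain it in general from Lemma \ref{descent}.

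\begin{thm}\label{constant}
Let $G$ be a GGS-group whose defining vector is constant modulo a prime $p\mid m$. Then $G$ is not branch, and its congruence kernel is infinite.
\end{thm}

\begin{proof}
Let $y\not\equiv0$ be the common residue of the $e_x$ modulo $p$, and let $\zeta\in\mathbb C$ be a primitive $p$th root of unity. Define a representation of $F$ by
\[
\rho=\begin{pmatrix}\chi&\tau\\0&1\end{pmatrix},\qquad
\rho(a)=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}\zeta^y&1\\0&1\end{pmatrix}.
\]
On $F_1$ we have
\begin{equation}\label{eq:affine}
\chi\ph_x=\chi,\qquad \tau=\sum_{x\in X}\zeta^{-x}\tau\ph_x,\qquad \chi-1=(\zeta^y-1)\sum_{x\in X}\tau\ph_x.
\end{equation}
Indeed, these hold on the generators $b_i$. The first compares homomorphisms, and the other two then compare maps $f$ satisfying $f(gh)=f(g)+\chi(g)f(h)$. By Lemma \ref{descent}, $\rho$ is a representation of $G$.

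The unipotent matrices in $\rho(G)$ form a subgroup of index $p$. It is finitely generated and non-trivial, so it is free abelian of positive rank. Hence, for any prime $p'\nmid m$, the group $G$ has finite quotients of order divisible by arbitrarily large powers of $p'$. No index $|G:\st_G(n)|$ is divisible by $p'$, so the congruence kernel is infinite.

If $h\in H$ is trivial outside the coordinate $0$, then (\ref{eq:affine}) gives first $\chi\ph_0(h)=\chi(h)=1$ and then $\tau\ph_0(h)=0$. So $\ph_0(\rst_G(1))\le\ker\rho$ has infinite index in $G=\ph_0(H)$, and $G$ is not branch.
\end{proof}

\section{The congruence subgroup property}\label{sec:csp}

Throughout this section we assume (C1). Put $S_0=G'$ and $S_{n+1}=H\cap S_n^X$. This is a descending chain of normal subgroups of finite index, and $S_n\le\st_G(n)$.

Fix a prime $p\mid m$ and an integer $\ell\ge\ell_0$. Let $\Gamma$ be the largest $p$-quotient of $G/\gamma_\ell(G)$, and let $\Delta$ be the image of $H$ in $\Gamma^X$. Then $\Delta$ is the largest $p$-quotient of the finite nilpotent group $H/\gamma_\ell(G)^X$. Since $\gamma_\ell(G)^X\le\gamma_\ell(G)$, the inclusion of $H$ in $G$ induces a homomorphism $\eta\colon\Delta\to\Gamma$. Define
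\[
D_0=\Gamma',\qquad D_{n+1}=\eta(\Delta\cap D_n^X),\qquad D=\bigcap_nD_n.
\]
We have $S_{n+1}\gamma_\ell(G)^X=H\cap(S_n\gamma_\ell(G))^X$. Passing to Sylow $p$-subgroups, we see by induction that $D_n$ is the image of $S_n$ in $\Gamma$.

\begin{prop}\label{reduction}
The group $G$ has the congruence subgroup property if and only if \textup{(C2)} holds and $D=1$ for all $p\mid m$ and all $\ell\ge\ell_0$.
\end{prop}

\begin{proof}
Suppose that $G$ has the property. Then $\gamma_\ell(G)$ contains some $S_n$, so $D=1$. If (C2) fails at $p$, there is some $b\in B\smallsetminus B^p$ whose vector has zero $p$-folding. Let $f=b^{m/p}$, which has order $p$, and put $g=\prod_{u\in qX}f_u$. The exponents of $a$ in each $\ph_x(g)$ add up to $0$ modulo $m$, so $\ph_x(g)$ is trivial or conjugate to $f$. In the nilpotent group $G/\gamma_\ell(G)$, the element $f$ commutes with $a^q$, whose order is prime to $p$. Hence $g\equiv f^{m/q}$ there. Now if $f\in\st_G(n)\gamma_\ell(G)$, then
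\[
g\in H\cap(\st_G(n)\gamma_\ell(G))^X\le\st_G(n+1)\gamma_\ell(G),
\]
and so $f\in\st_G(n+1)\gamma_\ell(G)$. By induction this holds for all $n$, and the congruence subgroup property gives $f\in\gamma_\ell(G)\le G'$. This is a contradiction.

Conversely, suppose that $D=1$ for all $p$ and $\ell$. Then every $\gamma_\ell(G)$ contains some $S_n$. By Theorem \ref{branch}, so does every subgroup of finite index. If $\st_G(k)\le G'$ then $\st_G(k+n)\le S_n$, so it suffices to deduce from (C2) that $\beta(\st_G(k))$ is trivial for large $k$.

Write $B$ additively, let $B^*$ be the eventual value of $\beta(\st_G(k))$, and suppose that $B^*\ne0$. Choose $p$ such that $B^*\not\le qB$, and let $s$ be maximal with $B^*\le p^sB$, so that $p^s<q$. By (C2), the homomorphism
\[
\theta\colon B^*\to\F_p[\xi]/(\xi^q-1),\qquad \theta(f)=\sum_{x\in X}p^{-s}e_x(f)\,\xi^x,
\]
is not zero. Any $f\in B^*$ equals $\beta(h)$ for some $h\in\st_G(k)$ with $k$ large. Then $f=\sum_if^{(i)}$, where $f^{(i)}=\beta\ph_i(h)\in B^*$. Since $\ph_x(h)\in H$, we have $\sum_ie_{x-i}(f^{(i)})=0$ for all $x$. Hence $\sum_i\xi^i\theta(f^{(i)})=0$, and $\theta(f)=\sum_i(1-\xi^i)\theta(f^{(i)})$. So the ideal $I$ generated by $\theta(B^*)$ satisfies $I=(\xi-1)I$. As $\xi-1$ is nilpotent, $I=0$, a contradiction.
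\end{proof}

From now on we work in $\Gamma$ and $\Delta$, keeping the same names for the images of elements. We also write $\ph_x$ for the projections $\Delta\to\Gamma$, and $K_x$ for their kernels. By (\ref{eq:basic}) we have $\Delta\cap(\Gamma')^X=\Delta'$, and
\begin{equation}\label{eq:D}
D=\eta(\Delta\cap D^X)\le\gamma_3(\Gamma),\qquad \eta(\gamma_k(\Delta))\le\gamma_{k+1}(\Gamma)\quad(k\ge2).
\end{equation}
For $k\ge2$, consider the property
\[
(*_k)\qquad\gamma_k(\Delta)=\gamma_k(\Gamma)^X.
\]
It implies $(*_{k+1})$, because all $\ph_x$ are onto.

We test it in the graded Lie $\F_p$-algebra $\g$ with components $\g_k=\gamma_k(\Gamma)/\gamma_k(\Gamma)^p\gamma_{k+1}(\Gamma)$. Let $\mathfrak d$ be the subalgebra of $\g^X$ generated by the image of $\Delta$ in $\g_1^X$. Let $\rr$ consist of those $u\in\g$ for which $\mathfrak d$ contains the element with coordinate $u$ at $0$ and zero elsewhere. This is a graded ideal of $\g$, and $\rr^X\subseteq\mathfrak d$.

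\begin{lem}\label{star}
If $\g_k\subseteq\rr$, then $(*_k)$ holds. If $(*_k)$ holds and $D\le\gamma_k(\Gamma)$, then $D=1$.
\end{lem}

\begin{proof}
Put $V=\gamma_k(\Gamma)^X$. If $\g_k\subseteq\rr$ then $V=\gamma_k(\Delta)V^p[V,\Delta]$. Since $V$ and $\Delta$ are finite $p$-groups and $\gamma_k(\Delta)$ is $\Delta$-invariant, we get $V=\gamma_k(\Delta)$. In the second statement, (\ref{eq:D}) gives $D\le\eta(\gamma_k(\Delta))\le\gamma_{k+1}(\Gamma)$, and we can iterate.
\end{proof}

Let $Z$ be the largest subgroup of $\Gamma$ with $Z^X\le\gamma_3(\Delta)$. It is normal, and $(*_3)$ means that $Z=\gamma_3(\Gamma)$. Let $C$ be the centraliser of $\Gamma'/Z$ in $\Gamma$. When $r=1$, we put
\[
c=[a,b],\qquad t_{ij}=[b_i,b_j]\in\Delta,\qquad \nu=\eta(t_{01}),\qquad J=\{0\}\cup\{x\mid e_x\not\equiv0\bmod p\}.
\]
In this case $\Gamma'/\gamma_3(\Gamma)$ is generated by $c$, and so $\Gamma''\le\gamma_5(\Gamma)$. Its order is exactly $q$, since $G$ maps onto $C_q\wr C_q$, and hence onto the Heisenberg group over $\Z/q\Z$. Write $\sigma_n(g)=1+g+\dots+g^{n-1}$. In the module $\Gamma'/\Gamma''$, written additively,
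\begin{equation}\label{eq:module}
[a^i,b^j]=c\,\sigma_i(a)\sigma_j(b),\qquad \nu=c(b-1),\qquad \eta(t_{i,i+j})=\nu\,a^i\sigma_j(a).
\end{equation}
For $j,l,j+l\ne0$ we also use the elements
\begin{equation}\label{eq:w}
w_{j,l}=b_0^{e_{j+l}}b_{-l}^{-e_j}\in K_j,\qquad\text{for which}\qquad \ph_0(w_{j,l})=b^{e_{j+l}}a^{-e_je_l}=\ph_0(w_{l,j}).
\end{equation}

The next lemma is a counterpart, for $\Gamma$ and in arbitrary degree, of computations in \cite[Section 2]{DFG} and \cite[Lemma 2]{GU}.

\begin{lem}\label{shape}
Suppose that $(*_3)$ fails. Then $r=1$, the set $J$ is a subgroup of $X$, and the following hold.
\begin{enumerate}
\item If $x\notin J$, then $(\ph_0,\ph_x)$ maps $\Delta$ onto $\Gamma\times\Gamma$, and $[a^{e_x},b]$ is central modulo $Z$.
\item If $|J|\ge3$, then $\Gamma/C=\langle aC\rangle$ has order $p^s>1$, and $bC=a^yC$ with $p\nmid y$. There is a homomorphism $\chi\colon J\to(\Z/p^s\Z)^\times$ such that, modulo $p^s$, we have $e_x\equiv y\chi(x)$ for $0\ne x\in J$ and $e_x\equiv0$ for $x\notin J$.
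\end{enumerate}
\end{lem}

\begin{proof}
View each $e_j$ as a linear form on $B/B^p$, and let $Y$ be the set of $j$ for which it is not zero. If $-j\in Y$, then (\ref{eq:comm}) shows that $[a,b]\in\rr$ for all $b\in\ker e_j$. Since $(*_2)$ fails, these kernels do not span $B/B^p$. Hence $Y=-Y$ and all the forms are proportional, so $r=1$. If $|Y|=1$ then $J=\{0,m/2\}$.

Let $|Y|\ge2$ and $j\in Y$. The element $\ph_0(t_{0j})$ generates $\Gamma'$ as a normal subgroup. Commuting the conjugates of $t_{0j}$ with $K_j$, we get $\ph_0(K_j)\le C$. Taking $j+l\in Y\smallsetminus\{j\}$ in (\ref{eq:w}) shows that $bC=a^yC$ for some $y$. So $\Gamma/C=\langle aC\rangle$, and its order $p^s$ is not $1$ because $Z\ne\gamma_3(\Gamma)$. Now (\ref{eq:w}) gives
\[
ye_{j+l}\equiv e_je_l\pmod{p^s}\qquad(j\in Y,\ l\ne0,-j).
\]
With $l\in Y\smallsetminus\{-j\}$ we find that $p\nmid y$ and $j+l\in Y$. Thus $J$ is a subgroup. Put $\chi(0)=1$ and $\chi(j)=y^{-1}e_j$. Then $\chi(j+l)=\chi(j)\chi(l)$ whenever $j+l\ne0$. The remaining case follows from $\chi(l)=\chi(-j)\chi(j+l)=\chi(-j)\chi(j)\chi(l)$, where $l\in Y\smallsetminus\{-j\}$.

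Finally, with no restriction on $|Y|$, let $x\notin J$ and $j\in Y$. Modulo the Frattini subgroup, the images of $b_0,b_x,b_j,b_{x+j}$ under $(\ph_0,\ph_x)$ are $(b,1)$, $(1,b)$, $(a^{e_{-j}},1)$ and $(1,a^{e_{-j}})$. So this map is onto, and $\ph_x(K_0)=\Gamma$. Commuting $t_{0x}$ with $K_0$ completes the proof of (1). It follows that $a^{e_x}$ lies in the second centre of $\Gamma/Z$, and hence in $C$. This completes (2).
\end{proof}

We record a consequence of (1). If $J\ne X$ and $l\notin J\cup(1+J)$, then $b_l$ has its coordinates at $0$ and $1$ in $\Phi(\Gamma)$. As $\Phi(\Delta)$ maps onto $\Phi(\Gamma)\times\Phi(\Gamma)$, there is an element
\begin{equation}\label{eq:v}
v_l\in b_l\Phi(\Delta)\cap K_0\cap K_1,\qquad\text{and then}\qquad[t_{01},v_l]=1.
\end{equation}

\begin{lem}\label{gamma4}
Suppose that $(*_3)$ fails and $|J|\ge3$. Then $\Delta\cap\gamma_3(\Gamma)^X=\gamma_3(\Delta)$, and so $D\le\gamma_4(\Gamma)$.
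\end{lem}

\begin{proof}
By Lemma \ref{shape}, $W=\Gamma'/Z$ is abelian and is a $\Z[\Gamma/C]$-module. Let $W_0$ be the subgroup generated by the invariant element $[a^{p^s},b]=c\,\sigma_{p^s}(a)$. Since $a^q=1$, we have $|W_0|\le q/p^s$. The image of $W_0$ in $\Gamma'/\gamma_3(\Gamma)$ has order exactly $q/p^s$, so $W_0$ meets $\gamma_3(\Gamma)/Z$ trivially. Let $\Delta_0$ consist of the elements of $\Delta'$ whose coordinates all lie in $W_0$ modulo $Z$.

If $j-i\notin J$ then $t_{ij}\in\Delta_0$. If $j-i\in J$ then $[b_i,b_j^{p^s}]\in\Delta_0$ by (\ref{eq:comm}) and (\ref{eq:module}), so $t_{ij}^{p^s}\in\Delta_0\gamma_3(\Delta)$. For $k\in J$, let $\rho_k$ be a positive integer representing $\chi(k)^{-1}$. We claim that
\begin{equation}\label{eq:triangle}
t_{ij}^{\rho_k}\,t_{jk}^{\rho_i}\,t_{ki}^{\rho_j}\in\Delta_0\gamma_3(\Delta)\qquad\text{for distinct }i,j,k\in J.
\end{equation}
Modulo $\gamma_3(\Delta)$ we may replace each power $t^\rho$ by $t\,t^{b_0}\cdots t^{b_0^{\rho-1}}$. The coordinate at $i$ then becomes $cf\in W$, where
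\[
f=\sigma_{e_{i-k}}(a)\sigma_{\rho_j}(\xi)-\sigma_{e_{i-j}}(a)\sigma_{\rho_k}(\xi)\in\Z[\Gamma/C],\qquad \xi=\ph_i(b_0)C=a^{y\chi(i)}C.
\]
In $\Gamma/C$ we have $a^{e_{i-k}}=\xi^{\rho_k}$ and $a^{e_{i-j}}=\xi^{\rho_j}$, so $(a-1)f=0$. Hence $f$ is an integer multiple of $\sigma_{p^s}(a)$, and $cf\in W_0$. The same applies at $j$ and $k$, and the claim follows. Shifting coordinates gives similar relations in every coset of $J$.

Choose a representative for each coset of $J$, and write $\bar x$ for that of $x+J$. By the above, every $u\in\Delta'$ has the form
\[
u=u_0u_1\prod_{x\ne\bar x}t_{\bar x,x}^{n_x},\qquad u_0\in\Delta_0,\quad u_1\in\gamma_3(\Delta),\quad 0\le n_x<p^s.
\]
For $x\ne\bar x$, we have $\ph_x(u)\equiv c^{n_xe_{x-\bar x}}$ modulo $\langle c^{p^s}\rangle\gamma_3(\Gamma)$. So if $u\in\gamma_3(\Gamma)^X$, then all $n_x$ are zero. The coordinates of $u_0$ then lie in $W_0\cap\gamma_3(\Gamma)/Z$, which is trivial. Thus $u_0\in Z^X$ and $u\in\gamma_3(\Delta)$. The last assertion follows from (\ref{eq:D}).
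\end{proof}

\begin{lem}\label{large}
Suppose that $(*_3)$ fails and $|J|\ge3$. Then $(*_5)$ holds. If $p$ is not exceptional, then $(*_4)$ holds.
\end{lem}

\begin{proof}
We compute in $\g$, and put $z=[c,b,b]\in\g_4$. By Lemma \ref{shape}, $[c,b-ya]\in\rr$. For distinct non-zero $j,k\in J$, the commutator $[t_{0j},[t_{0k},b_0]]$ shows that $[c,[c,b]]\in\rr$. By the Jacobi identity, $\g_4$ is therefore spanned modulo $\rr$ by $z$, and $\g_5$ by $[z,b]$. Note from (\ref{eq:module}) that $\eta(t_{0j})$ represents $j[c,b]\in\g_3$.

By Lemma \ref{subdirect} there are $k_x\in K_x$ with $\eta(k_x)\in b\Gamma'$. Applying $\eta$ to the relation $[t_{01},k_0,k_1]=1$ gives $[z,b]=0$, and $(*_5)$ follows.

Now let $p$ be non-exceptional. We show that $z=0$. If $|X:J|\ge3$, this follows on applying $\eta$ to (\ref{eq:v}). So let $|X:J|\le2$.

Suppose that $\chi$ is non-trivial modulo $p$. Then $p$ is odd, and there is some $l\in pJ$ with $\chi(l)\not\equiv1\pmod p$. Take $j=2\in J$. By (\ref{eq:comm}) and (\ref{eq:w}),
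\[
[b_0,b_j^{e_{-l}},w_{j,l}]=[b_0,b_l^{e_{-j}},w_{l,j}],
\]
as both sides agree at $0$ and are trivial elsewhere. Applying $\eta$, we get
\[
je_{-l}(e_{j+l}-e_j)z=le_{-j}(e_{j+l}-e_l)z=0.
\]
Since $e_{j+l}-e_j\equiv e_j(\chi(l)-1)\not\equiv0\pmod p$, we have $z=0$.

If $\chi$ is trivial modulo $p$, then $|X:J|=2$ by (C1). As $p$ is not exceptional, $q=p$. Then $t_{01}=1$ by (\ref{eq:comm}), and again $z=0$.
\end{proof}

We are left with $J=\{0,m/2\}$. Changing the generator of $B$, we may assume that $e_{m/2}\equiv1\pmod q$. If $w$ lies in the derived subgroup of the free group of rank $2$, then $w(b_{m/2},b_0)$ has coordinates $w(a,b)$ at $0$ and $w(b,a)$ at $m/2$, and is trivial elsewhere. This gives a \emph{symmetry} between $a$ and $b$: if $w$ lies in the third term of the lower central series and $w(a,b)\in Z$, then $w(b,a)\in Z$. The same holds for $\rr$ and homogeneous Lie words of degree at least $2$. In particular,
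\begin{equation}\label{eq:trivial}
t_{01}=1\quad\text{implies}\quad(*_3),
\end{equation}
because then $[c,b]=0$ in $\g$, and so $[c,a]\in\rr$.

\begin{lem}\label{small}
Suppose that $(*_3)$ fails and $|J|=2$. Then $p^2\mid m$. If $m>4$, then $(*_5)$ holds. If $p$ is odd, then $D\le\gamma_5(\Gamma)$.
\end{lem}

\begin{proof}
We have $m\ge4$ by (C1), so $\pm1\notin J$. If $q=p$ then $t_{01}=1$, contrary to (\ref{eq:trivial}). Thus $p^2\mid m$.

Let $m>4$. Then $m\ge8$, so the elements $v_2$ and $v_3$ of (\ref{eq:v}) exist. The group $\eta(\Delta)/\gamma_3(\Gamma)$ is generated by the images $bc^{-2}$ and $bc^{-3}$ of $b_2$ and $b_3$, and hence by those of $v_2$ and $v_3$. So $\nu$ commutes with an element of $b\gamma_3(\Gamma)$ and with an element of $c\gamma_3(\Gamma)$. In $\g$ this gives $[c,b,b]=[c,b,c]=0$, and by symmetry $[c,a,a],[c,a,c]\in\rr$. Consequently, for $u_1,u_2,u_3\in\{a,b\}$, the bracket $[c,u_1,u_2,u_3]$ is symmetric in the $u_i$ modulo $\rr$. Two of the $u_i$ are equal, so the bracket lies in $\rr$. This proves $(*_5)$.

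Now let $p$ be odd, so that $m>4$. We have just seen that $c(b-1)^2=\nu(b-1)=0$ in $\Gamma'/\Gamma''$. By (\ref{eq:module}), $\eta(\gamma_3(\Delta))\le\Gamma''\le\gamma_5(\Gamma)$. So it suffices to prove that $\Delta\cap\gamma_3(\Gamma)^X=\gamma_3(\Delta)$.

By $(*_5)$, the group $W=\Gamma'/Z$ is abelian. Let $p^s$ be the greatest common divisor of $q$ and the $e_x$ with $x\notin J$. By Lemma \ref{shape}(1), $[a^{p^s},b]$ is central modulo $Z$, so $c(a^{p^s}-1)=0$ in $W$. By symmetry, $c(b^{p^s}-1)=c(a-1)^2=0$ as well. Hence $p^sc(a-1)=p^sc(b-1)=0$. As $p$ is odd, $p^s$ divides $\binom{p^s}{2}$, and (\ref{eq:module}) yields
\[
[a^{p^s},b]=p^sc=[a,b^{p^s}]\quad\text{in }W.
\]
Define $W_0$ and $\Delta_0$ as in the proof of Lemma \ref{gamma4}. Again $W_0$ meets $\gamma_3(\Gamma)/Z$ trivially. Also, $\Delta_0$ contains $t_{ij}$ for $j-i\notin J$, and $[b_i,b_j^{p^s}]$ for $j-i\in J$. The cosets of $J$ have only two elements, so the last paragraph of that proof applies without any need for (\ref{eq:triangle}).
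\end{proof}

\begin{proof}[Proof of Theorem A]
Condition (C1) is necessary by Theorem \ref{constant}, so we assume it. By Proposition \ref{reduction}, it suffices to show that $D=1$ whenever $p$ is not exceptional. We apply Lemma \ref{star}. If $(*_3)$ holds, take $k=3$. If it fails and $|J|\ge3$, take $k=4$, by Lemmas \ref{gamma4} and \ref{large}. If it fails and $|J|=2$, then $p^2\mid m$ by Lemma \ref{small}. So $p$ is odd, as otherwise it would be exceptional, and the same lemma allows us to take $k=5$.
\end{proof}

\section{Exceptional primes}\label{sec:exceptional}

We keep the notation of Section \ref{sec:csp}. By Theorem \ref{constant}, Proposition \ref{reduction} and the last proof, it only remains to decide when $D=1$, assuming that (C1) holds and $p$ is exceptional.

\begin{proof}[Proof of Theorem C]
Here $m>4$, so $(*_5)$ holds by Lemmas \ref{large} and \ref{small}. By Lemma \ref{star}, $D=1$ if and only if $D\le\gamma_5(\Gamma)$. The group $\Gamma/\gamma_5(\Gamma)$ is the largest $p$-quotient of $G/\gamma_5(G)$, and we identify it with $P/Q$, where $Q\le P'$.

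The map $\Theta=\Theta_p$ preserves inclusions. Hence $\Theta^n(1)$ increases to its least fixed point $Q_-$, and $\Theta^n(P')$ decreases to its greatest fixed point $Q_+$. By $(*_5)$ we have $\eta(\gamma_5(\Gamma)^X)\le\gamma_5(\Gamma)$, that is, $\Theta(Q)\le Q$. So $Q_-\le Q$. On the other hand, $P/Q_-$ is a quotient of $G$ by Lemma \ref{descent}. Therefore $Q_-=Q$.

Again by $(*_5)$, we have $\Delta\cap(D_n\gamma_5(\Gamma))^X=(\Delta\cap D_n^X)\gamma_5(\Delta)$. By induction, $\Theta^n(P')/Q=D_n\gamma_5(\Gamma)/\gamma_5(\Gamma)$. Thus $D\le\gamma_5(\Gamma)$ if and only if $Q_+=Q_-$.
\end{proof}

Now let $m=4$ and $p=2$. Up to sign, the exceptional vectors are $(0,1,0)$, $(2,1,0)$, $(0,1,2)$ and $(2,1,2)$. For the first one, $D=1$ by (\ref{eq:trivial}). The second and third define conjugate groups, as one sees by relabelling $X$ through $x\mapsto-x$. So Theorem D follows from the next two propositions. In both we write $d=[a^2,b]$ and $d'=[a,b^2]$. Note that $a^2$ inverts $d$, and that $c^a=dc^{-1}$ and $c^b=c^{-1}d'$.

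\begin{prop}
If $\e=(2,1,0)$, then $D=1$.
\end{prop}

\begin{proof}
Let $E_0$ be the normal closure of $d$ and $d'$ in $\Gamma$, and put $E_{i+1}=[E_i,\Gamma]$. The element $t_{01}$ is trivial except for the coordinate $d$ at $1$, and $[b_0,b_2^2]$ has coordinates $d^{-1}$ at $0$ and $d'$ at $2$. Hence $E_i^X\le\gamma_{i+2}(\Delta)$. As $\Gamma'/E_0$ is cyclic, $\Gamma''=[E_0,\Gamma']\le E_2$.

Now $t_{01}$ is inverted by $b_0$ and commutes with $b_2$. So $\nu(b-1)=2\nu=0$ in $\Gamma'/\Gamma''$, and $\eta(\gamma_3(\Delta))\le\Gamma''\le E_2$. It follows that $\eta(E_i^X)\le E_{i+1}$ for all $i\ge1$. By (\ref{eq:D}), it suffices to prove that $\eta(\Delta\cap\gamma_3(\Gamma)^X)\le E_1$.

Let $u\in\Delta\cap\gamma_3(\Gamma)^X$, and write $u\equiv\prod t_{ij}^{n_{ij}}$ modulo $\gamma_3(\Delta)$. The product of the coordinates of $t_{ij}$ is $c^{2(j-i)}$ modulo $\gamma_3(\Gamma)$, so $n=\sum n_{ij}(j-i)$ is even. In $\Gamma'/E_1$ we have $2\nu=0$ and $\nu(a+1)=d(b-1)=0$. So (\ref{eq:module}) gives $\eta(u)=n\nu=0$ there.
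\end{proof}

For the last vector, we find a non-trivial element of a finite quotient which survives being moved down the tree. A mechanism of this kind produces the congruence kernel of the twisted twin of the Grigorchuk group \cite{BS}; see also \cite{BSZ}.

\begin{prop}
If $\e=(2,1,2)$, then $D\ne1$.
\end{prop}

\begin{proof}
Let $\mathcal O$ be the commutative $\F_2$-algebra with basis $1,\lambda,\mu,\omega$, where $\lambda^2=\lambda\mu=\mu^2=\omega$ and $\lambda\omega=\mu\omega=0$. Let $a$ and $b$ act on $\mathcal O$ as multiplication by $1+\lambda$ and $1+\mu$. The group $F'$ is free of rank $9$, so $F'/F''$ is the module $\Z[a,b]/(\sigma_4(a),\sigma_4(b))$ generated by $c$. Hence there is an $F$-equivariant homomorphism $f\colon F'\to\mathcal O$ with $f(c)=1$.

For $w\in F_1'$, write $f\ph_x(w)=u_x^1+u_x^\lambda\lambda+u_x^\mu\mu+u_x^\omega\omega$, with coefficients in $\F_2$. We claim that
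\begin{multline}\label{eq:f}
f(w)=(u_0^\lambda+u_0^\mu+u_2^\lambda+u_2^\mu)\,\mu\\
+\Big(u_0^1+u_1^1+u_0^\mu+u_1^\mu+u_2^\lambda+u_3^\lambda+\sum_{x\in X}u_x^\omega\Big)\,\omega.
\end{multline}
Both sides are homomorphisms, so it is enough to check left-normed commutators in the $b_i$. By (\ref{eq:comm}) and (\ref{eq:module}), which also hold in $F$, those of weight $2$ have the following values.
\[
\begin{array}{c|c|c}
w&(f\ph_0(w),\dots,f\ph_3(w))&f(w)\\ \hline
t_{01},\ t_{23}&(\lambda,\lambda,0,0),\ (0,0,\lambda,\lambda)&\mu\\
t_{12},\ t_{03}&(0,\lambda,\lambda,0),\ (\lambda,0,0,\lambda)&\mu+\omega\\
t_{02},\ t_{13}&(1,0,1,0),\ (0,1,0,1)&\omega
\end{array}
\]
Commuting with $b_k$ multiplies $f(w)$ by $\mu$. It multiplies the coordinate at $k$ by $\mu$, the one at $k+2$ by $\lambda$, and the other two by $\omega$. So for odd $j-i$, the commutator $[t_{ij},b_k]$ has value $\omega$, and its only non-zero coordinate is $\omega$. Every other commutator of weight at least $3$ has value $0$, and its tuple is zero or a cyclic shift of $(\lambda,0,\mu,0)$ or $(\omega,0,\omega,0)$. In all these cases (\ref{eq:f}) holds.

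An element of $F_1$ with all sections in $F'$ lies in $F_1'$. So by (\ref{eq:f}) and Lemma \ref{descent}, the group $F/\ker f$ is a quotient of $G$. It is a $2$-group of class $4$, and so $f$ is defined on $\Gamma'$.

Next we show that $\eta(\gamma_3(\Delta))\le Z$. The element $d$ is central modulo $Z$: this is clear if $(*_3)$ holds, and follows from Lemma \ref{shape}(1) otherwise. By symmetry, so is $d'$. Thus $\Gamma'/Z$ is abelian, generated by $c$, $d$ and $d'$, and in it $\nu(b+1)=d'(b-1)=0$. The element $b_2^2b_3^2$ has coordinate $a^2$ at both $0$ and $1$, so it inverts $t_{01}$. Its image under $\eta$ lies in $\Gamma'$, so $2\nu=0$ in $\Gamma'/Z$. Hence $\nu(b-1)=0$ there, and $\eta(\gamma_3(\Delta))\le Z$ by (\ref{eq:module}).

We can therefore define $\iota\colon Z\to Z$ by $\iota(g)=\eta(g,1,1,1)$, and $\iota^n(Z)\le D_n$ for all $n$. By (\ref{eq:f}), if $f(g)=\omega$ then $f\iota(g)=\omega$. Since $[d,a]\in Z$ and $f([d,a])=\lambda^2=\omega$, we conclude that $D_n\ne1$ for all $n$. As $\Gamma$ is finite, $D\ne1$.
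\end{proof}

\end{document}
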